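\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}[section]
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.}\ }
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Lmin}{Lmin}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf On an Unbalanced Wilf-Equivalence\\ Conjectured by Burstein and Pantone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a set $\Pi$ of patterns, write $S_n(\Pi)$ for the set of permutations of $\{1,2,\ldots,n\}$ that avoid every member of $\Pi$. In 2014, Burstein and Pantone conjectured that $|S_n(2143,246135)|=|S_n(2413)|$. By their computations, this is the only undecided Wilf-equivalence between a pattern of length four and a pair consisting of a pattern of length four and one further pattern. We prove the conjecture by means of generating trees labeled by words. More strongly, we show that the descent set and the positions of the left-to-right minima have the same joint distribution on the inverse classes $S_n(2143,415263)$ and $S_n(3142)$. We also find the generating functions of the alternating permutations avoiding $2413$ and of those avoiding $3142$.
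\end{abstract}

\section{Introduction}

This paper settles a conjecture of Burstein and Pantone, which asserts that a certain pair of patterns is avoided by exactly as many permutations as the single pattern $2413$.

Let $S_n$ be the set of permutations of $[n]=\{1,2,\ldots,n\}$. A permutation $\pi=\pi_1\pi_2\cdots\pi_n$ contains a pattern $\tau$ if some subsequence of $\pi$ is order isomorphic to $\tau$, and it avoids $\tau$ otherwise. We write $S_n(\Pi)$ for the set of permutations in $S_n$ that avoid all patterns in $\Pi$. The subset $A_n(\Pi)$ consists of those that are alternating, that is, satisfy $\pi_1<\pi_2>\pi_3<\cdots$. The descent set of $\pi$ and the set of positions of its left-to-right minima are
\[
\Des(\pi)=\{i\,|\,\pi_i>\pi_{i+1}\},\qquad
\Lmin(\pi)=\{i\,|\,\pi_j>\pi_i \text{ for all } j<i\}.
\]
Two sets $\Pi$ and $\Pi'$ are Wilf-equivalent if $|S_n(\Pi)|=|S_n(\Pi')|$ for all $n$. The equivalence is called unbalanced if the two sets do not have the same number of patterns of each length.

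Stankova \cite{Stankova} used generating trees to prove that $3142$ and $4132$ are Wilf-equivalent. By symmetry, so are $2413$ and $1342$. B\'ona \cite{Bona} enumerated $S_n(1342)$, and the two results together give
\begin{equation}\label{bona}
\sum_{n\geq 0}|S_n(2413)|\,t^n=\frac{32t}{1+20t-8t^2-(1-8t)^{3/2}}.
\end{equation}
Burstein and Pantone \cite{BP} published the first unbalanced equivalences between finite sets of patterns:
\begin{align}
|S_n(1324,3416725)|&=|S_n(1234)|,\label{bp1}\\
|S_n(2143,3142,246135)|&=|S_n(2413,3142)|.\label{bp2}
\end{align}
They note that (\ref{bp1}) also appears in the thesis of Jel\'{\i}nek. Relation (\ref{bp2}) is one case of a conjecture of Egge, whose other cases were treated by Bloom and Burstein \cite{BB}. Burstein and Pantone predicted that $3142$ can be dropped from both sides of (\ref{bp2}).

\begin{conj}[\cite{BP}]\label{conj}
For $n\geq 1$, we have
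\[|S_n(2143,246135)|=|S_n(2413)|.\]
\end{conj}

They also report a computer search for unbalanced equivalences between a pattern of length four and a pair of patterns of lengths four and $k$. Up to symmetry, it leaves only (\ref{bp1}) and Conjecture \ref{conj}, whatever the value of $k$. Bridges and Waite \cite{BW} recently raised the conjecture again, and observed that their method of swapping entries does not prove it.

We prove Conjecture \ref{conj}. Thus the list of Burstein and Pantone is settled, and (\ref{bona}) also enumerates $S_n(2143,246135)$. The inverses of $2143$, $246135$ and $2413$ are $2143$, $415263$ and $3142$. For these patterns we establish the stronger relation
\begin{equation}\label{main}
\begin{split}
&|\{\pi\in S_n(2143,415263)\,|\,\Des(\pi)=D,\ \Lmin(\pi)=I\}|\\
&\qquad=|\{\pi\in S_n(3142)\,|\,\Des(\pi)=D,\ \Lmin(\pi)=I\}|,
\end{split}
\end{equation}
where $D$ and $I$ are arbitrary sets.

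Our starting point is the method by which Chen, Chen and Zhou \cite{CCZ} proved two conjectures of Lewis \cite{Lewis} on alternating permutations. One grows a permutation at one end, labels it by the extreme entries of the partial occurrences of the forbidden pattern, and compares two generating trees, if necessary after restricting to certain labels. For $S_n(2143)$, a tree with two integer labels goes back to West \cite{West}; see also Bousquet-M\'elou \cite{MBM}. For our classes, extreme entries must be recorded for each site separately, so the labels become words. The two trees obtained in this way are not isomorphic. In place of an isomorphism, we sort the labels of each tree by a suitable index and show that the resulting series in noncommuting variables satisfy the same system of equations.

The same series enumerate $A_n(2413)$ and $A_n(3142)$. Lewis \cite{Lewis} tabulated the first values of these numbers, and we know of no earlier formula for them.

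The two generating trees are constructed in Section \ref{sec:trees}. Section \ref{sec:proof} contains the proof of (\ref{main}), and Section \ref{sec:alt} deals with alternating permutations.

\section{Generating trees for $S_n(3142)$ and $S_n(2143,415263)$}\label{sec:trees}

In this section, we derive succession rules for the two classes. Throughout, $\Pi$ is either $\{3142\}$ or $\{2143,415263\}$.

Let $\pi\in S_n(\Pi)$. The elements of $[n+1]$ are called the \emph{sites} of $\pi$. As in \cite{Lewis}, the permutation $\pi\leftarrow x$ is obtained by adding $1$ to each entry of $\pi$ that is at least $x$, and then appending $x$. The site $x$ is \emph{active} if $\pi\leftarrow x$ avoids $\Pi$. In that case $\pi\leftarrow x$ is a child of $\pi$. This defines a tree with root $1$ whose $n$-th level is $S_n(\Pi)$.

We regard the site $x$ as the gap between the values $x-1$ and $x$. So an entry $h$ lies above $x$ if $h\geq x$, and below $x$ otherwise. When we pass from $\pi$ to $\pi\leftarrow y$, the site $y$ splits into two sites $y^-$ and $y^+$, just below and just above the new entry. Every other site of $\pi$ gives exactly one site of $\pi\leftarrow y$, which we call by the same name.

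Partial occurrences of $3142$ and $415263$ are recorded as follows. An \emph{$x$-chain} of length $m$ is a subsequence $h_1l_1h_2l_2\cdots$ of $\pi$ with $m$ terms, in which $h_1<h_2<\cdots$ lie above $x$ and $l_1,l_2,\ldots$ lie below $x$. Its largest term is called its \emph{top}. For $m=2,3,4$, let $c_m(x)$ be the number of active sites that lie above the top of at least one $x$-chain of length $m$. Then
\[c_2(x)\geq c_3(x)\geq c_4(x),\]
and the $j$-th highest active site lies above the top of such a chain if and only if $j\leq c_m(x)$.

Finally, a site is \emph{lower} if the entries below it appear in increasing order, and \emph{upper} otherwise. Every lower site is below every upper site. A site above the top of a chain of length at least two is upper, because of the inversion $h_1l_1$.

\begin{lem}\label{lem:active}
Let $y$ be an active site of $\pi\in S_n(\Pi)$, and let $\sigma=\pi\leftarrow y$. Inactive sites of $\pi$ remain inactive in $\sigma$. Active sites above $y$ remain active, and $y^+$ is active. An active site $x\leq y$, where $x=y$ stands for $y^-$ in $\sigma$, becomes inactive precisely in the following situations.
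\begin{itemize}
\item[(i)] For $\Pi=\{3142\}$, the site $y$ lies above the top of an $x$-chain of $\pi$ of length two.
\item[(ii)] For $\Pi=\{2143,415263\}$, either $x$ is upper, or $y$ lies above the top of an $x$-chain of $\pi$ of length four.
\end{itemize}
\end{lem}

\pf
Let $x'$ be a site of $\sigma$ that comes from the site $x$ of $\pi$. Deleting the next-to-last entry of $\sigma\leftarrow x'$ leaves a sequence order isomorphic to $\pi\leftarrow x$. Hence $x'$ is inactive if $x$ is. If $x$ is active, then a forbidden pattern in $\sigma\leftarrow x'$ has to use both of the last two entries. All three patterns end with a descent, so this can happen only when $x'$ is below the new entry of $\sigma$.

In that case, the last two entries complete a $3142$ if and only if $\pi$ has an $x$-chain $h_1l_1$ with $h_1<y$. They complete a $2143$ if and only if $\pi$ has an inversion below $x$. They complete a $415263$ if and only if $\pi$ has an $x$-chain $h_1l_1h_2l_2$ with $h_2<y$ and $l_1<l_2$. The last inequality is automatic when $x$ is lower. \qed

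\medskip
A label will be a word with one letter for each active site. We write $|v|$ for the length of a word $v$, and $|v|_b$ for its number of letters $b$. A word on $\{a,b\}$ is said to \emph{describe} $\pi\in S_n(3142)$ if the following conditions hold.
\begin{itemize}
\item[(A1)] From left to right, the letters $a$ correspond to the active sites below $\pi_n$ in increasing order, and the letters $b$ to the active sites above $\pi_n$ in decreasing order.
\item[(A2)] If $x$ is the site of a letter $a$, then $c_2(x)$ is the number of letters $b$ to the left of that letter.
\end{itemize}
In a succession rule, the underlined letter marks the site at which the new entry is inserted.

\begin{thm}\label{thm:tree1}
Every vertex of the generating tree for $S_n(3142)$ is described by the label that it receives from
\begin{equation}\label{rule1}
\left\{
\begin{array}{ll}
root\colon & ab,\\[3pt]
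rule\colon & u\,\underline{a}\,v\mapsto u\,a\,b^{|v|+1},\\[3pt]
& u\,\underline{b}\,v\mapsto u\,a\,b.
\end{array}
\right.
\end{equation}
\end{thm}

\pf
The word $ab$ describes the permutation $1$. Suppose that $w$ describes $\pi$, and let $\sigma=\pi\leftarrow y$ be a child of $\pi$. There are two cases.

\noindent Case 1: $w=u\,\underline{a}\,v$. Let $x\leq y$ be active. By (A2) we have $c_2(x)\leq |w|_b$, so $y$ does not lie above the top of an $x$-chain of length two. By Lemma \ref{lem:active}, no site becomes inactive. The active sites of $\sigma$ below the new entry are those of the letters $a$ in $ua$, and there are $|u|_b+|v|+1$ active sites above it. The new entry is last and lies above $x$, so it is in no $x$-chain of length two. Hence $c_2(x)$ is unchanged, and $uab^{|v|+1}$ describes $\sigma$.

\noindent Case 2: $w=u\,\underline{b}\,v$. Put $j=|u|_b+1$, so that $y$ is the $j$-th highest active site. Then $\sigma$ has $j$ active sites above the new entry. If $x$ is the site of a letter $b$ in $v$, then the entries $x$ and $\pi_n$ form an $x$-chain with top $x<y$, so $x$ becomes inactive. The site $x$ of a letter $a$ becomes inactive if and only if $c_2(x)\geq j$, that is, if and only if the letter is in $v$. The sites of the letters $a$ in $u$ keep their values of $c_2$, which are less than $j$.

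The site $y^-$ is active, and its chains of length two do not contain the new entry. If $y\leq n$, the smallest top of such a chain is the entry $y$ of $\pi$, which is followed by $\pi_n$. If $y=n+1$, there is no such chain and $j=1$. In both cases $c_2(y^-)=j-1$. Thus $uab$ describes $\sigma$. \qed

\medskip
For the second class we use the alphabet $\{b,e,f,r,s\}$. A word \emph{describes} $\pi\in S_n(2143,415263)$ if the following conditions hold.
\begin{itemize}
\item[(B1)] From left to right, the letters $b$ correspond to the active upper sites in decreasing order, and the other letters to the active lower sites in increasing order.
\item[(B2)] Only the last letter may be $e$. The active sites above $\pi_n$ are exactly those of the letters $b$ and $e$.
\item[(B3)] Consider a letter other than $b$, with site $x$. Let $p$ be the number of letters $b$ to its left. Let $p'$ be the number of letters $b$ to the left of the last $s$ that strictly precedes it, with $p'=0$ if there is no such $s$. Then
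\[
(c_2(x),c_3(x),c_4(x))=
\begin{cases}
(p,p',p'), & \text{if the letter is $e$ or $f$},\\
(p,p,p'), & \text{if the letter is $r$ or $s$}.
\end{cases}
\]
\end{itemize}
For a word $v$, let $g(v)$ be the number of letters other than $b$ in $v$, up to and including the first $s$. If $v$ contains no $s$, all its letters other than $b$ are counted. For instance, $g(fbrsbe)=3$.

\begin{thm}\label{thm:tree2}
Every vertex of the generating tree for $S_n(2143,415263)$ is described by the label that it receives from
\begin{equation}\label{rule2}
\left\{
\begin{array}{lll}
root\colon & fe,\\[3pt]
rule\colon & u\,\underline{\ell}\,v\mapsto u\,f\,b^{|v|}\,e & \text{for } \ell\in\{e,f\},\\[3pt]
& u\,\underline{\ell}\,v\mapsto u\,s\,b^{|v|}\,e & \text{for } \ell\in\{r,s\},\\[3pt]
& u\,\underline{b}\,v\mapsto u\,b\,r^{g(v)}.
\end{array}
\right.
\end{equation}
\end{thm}

\pf
Both sites of the permutation $1$ are lower and all their values $c_m$ vanish, so $fe$ describes it. Suppose that $w$ describes $\pi$, and let $\sigma=\pi\leftarrow y$ be a child of $\pi$. We write $c_m$ for the values in $\pi$ and $c_m^*$ for those in $\sigma$.

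\noindent Case 1: $w=u\,\underline{\ell}\,v$ with $\ell\neq b$. Then every site $x\leq y$ is lower, and $y$ does not lie above the top of any chain of length at least two. By Lemma \ref{lem:active}, no site becomes inactive. In $\sigma$, the sites up to and including $y^+$ are lower. The sites above $y^+$ are upper, because of the inversion $(y+1)\,y$. Thus $\sigma$ has $|u|_b+|v|$ active upper sites, and $y^+$ is the only lower site above the last entry. This gives (B1) and (B2).

Let $x$ be an active site of $\sigma$ below the new entry. The new entry could occur in an $x$-chain of length two, three or four only as the last term of $h_1l_1h_2$. Then $h_1l_1$ would be an inversion of $\pi$ below $y$, which is impossible. Hence $c_m^*(x)=c_m(x)$. This agrees with (B3), since $u$ is unchanged and $\ell$ is replaced by a letter from the same pair $\{e,f\}$ or $\{r,s\}$.

Now consider $y^+$. The new entry is last and lies below this site. So the $y^+$-chains of length three are the $y$-chains of $\pi$ of length three, and the new entry extends each of them to a chain of length four with the same top. Moreover, every entry above $y^+$ forms a chain of length two with the new entry. Therefore
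\[
(c_2^*(y^+),c_3^*(y^+),c_4^*(y^+))=(|u|_b+|v|,\ c_3(y),\ c_3(y)).
\]
If $\ell\in\{e,f\}$, then $c_3(y)$ counts the letters $b$ before the last $s$ of $u$, and is zero if there is no such $s$. If $\ell\in\{r,s\}$, then $c_3(y)=|u|_b$. In either case $c_3(y)$ is the number $p'$ attached to the final $e$ of the new word. So (B3) holds.

\noindent Case 2: $w=u\,\underline{b}\,v$. Put $j=|u|_b+1$. By Lemma \ref{lem:active}, the active upper sites of $\sigma$ are the $j$ active sites above the new entry. An active lower site $x$ of $\pi$ is still lower in $\sigma$, and lies below the new entry. It becomes inactive if and only if $c_4(x)\geq j$. By (B3), this means that some $s$ in $v$ strictly precedes the letter of $x$. So the lower sites that remain active are those of $u$ and the first $g(v)$ of those of $v$. This gives (B1) and (B2).

Let $x$ be one of these sites. The new entry is in no $x$-chain of even length, so
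\[c_2^*(x)=\min\{c_2(x),j\},\qquad c_4^*(x)=c_4(x).\]
It is the last term of an $x$-chain of length three if and only if $c_2(x)\geq j$, that is, if and only if the letter of $x$ is in $v$. For a letter of $u$ we have $c_3(x)\leq c_2(x)<j$, and all three values are unchanged. For a letter of $v$ the new values are $(j,j,c_4(x))$. Here $c_4(x)$ is determined by the last $s$ of $u$, as no $s$ of $v$ precedes the letter. These are the values that (B3) requires of $ubr^{g(v)}$. \qed

\medskip
The labels on the second and third levels are as follows.
\[
\begin{array}{c|cc|cccccc}
\pi & 21 & 12 & 321 & 312 & 213 & 231 & 132 & 123\\ \hline
(\ref{rule1}) & abb & aab & abbb & abab & aab & abbb & aabb & aaab\\
(\ref{rule2}) & fbe & ffe & fbbe & fbfe & fbr & fbbe & ffbe & fffe
\end{array}
\]
In the second tree, the branch $213,\ 3142,\ 31425$ has labels $fbr,\ fbse,\ fbr$. The last step loses a lower site, since $31425\leftarrow 3=415263$.

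In both trees, $213$ is the only vertex on the third level with three children. It has twelve grandchildren in the first tree and eleven in the second. Hence the two trees are not isomorphic.

\section{Proof of the conjecture $|S_n(2143,246135)|=|S_n(2413)|$}\label{sec:proof}

This section is devoted to relation (\ref{main}), that is, to the following theorem.

\begin{thm}\label{thm:main}
For $n\geq 1$, the pair $(\Des,\Lmin)$ has the same distribution on $S_n(2143,415263)$ as on $S_n(3142)$.
\end{thm}

On taking inverses, it yields Conjecture \ref{conj}.

\begin{thm}\label{thm:bp}
For $n\geq 1$, we have $|S_n(2143,246135)|=|S_n(2413)|$.
\end{thm}

We shall apply the rules to words that need not be labels. Rule (\ref{rule1}) is applied to all words on $\{a,b\}$. Rule (\ref{rule2}) is applied to all words on $\{b,e,f,r,s\}$ that do not end with $b$ and have no $e$ before the last position. Both families include the empty word, and are closed under their rule and under taking suffixes.

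One application of a rule is called a \emph{move}. The letters $a,f,r,s$ are called \emph{descent letters}. Let $\alpha$ and $\delta$ be noncommuting variables. A move at a descent letter has weight $\delta$, and a move at $b$ or $e$ has weight $\alpha$. A \emph{path} from $w$ is a finite, possibly empty, sequence of moves starting at $w$, each specified by its position. The weight of a path is the product of the weights of its moves, taken in order. The last word reached is its \emph{end}. Set
\[
T(w)=\sum_{\text{paths from } w}(\text{weight})\; z^{\text{length of the end}},
\]
where $z$ commutes with $\alpha$ and $\delta$. This is a formal power series in $\alpha,\delta$ whose coefficients are polynomials in $z$. Its value at $z=1$ is denoted by $\overline{T}(w)$. For the empty word, $T=1$.

The two rules share two properties. First, a move neither changes nor depends on the letters to its left. So the paths from $uv$ that never use the first $|u|$ positions may be identified with the paths from $v$. Second, for $k\geq 0$ put
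\[
w_k=b^{k+1}\ \text{ for rule (\ref{rule1})},\qquad
w_k=b^{k}e\ \text{ for rule (\ref{rule2})}.
\]
Then a move at a descent letter has the form $u\,\underline{\ell}\,v\mapsto u\,\ell'\,w_{|v|}$, where $\ell'$ is again a descent letter. The only move from $w_0$ leads to the label of the root, which is $aw_0$ or $fw_0$.

Fix one of the two rules, and put $X_k=T(w_k)$. Define operators $M$ and $L$ by
\[
M\Big(\sum_{k\geq 0}F_kz^k\Big)=\sum_{k\geq 0}F_k\,\delta\,X_k,
\qquad L=z\,(1+M+M^2+\cdots),
\]
where the $F_k$ do not involve $z$. The operator $L$ is well defined because $M$ raises the degree in $\alpha,\delta$. For $d,k\geq 1$, set
\begin{align*}
N_0&=(L1)\big|_{z=1}, & N_d&=\big((M+M^2+\cdots)L^d1\big)\big|_{z=1},\\[3pt]
K_0&=1, & K_k&=\big([z^{k+1}]\,LX_0\big)\,\delta .
\end{align*}
Notice that $M$, $L$, $N_d$ and $K_k$ are built from the series $X_k$ by formulas that are the same for both rules.

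Let $\ell$ be a descent letter and $m\geq 1$. The \emph{depth} of a nonempty path from $\ell^m$ is the smallest position that it uses. The empty path from $\ell^m$ is given depth $m$.

\begin{lem}\label{lem:common}
For either rule, let $\ell$ be a descent letter.
\begin{itemize}
\item[(i)] The paths from $\ell w$ with exactly $j$ moves at the first position contribute $zM^jT(w)$ to $T(\ell w)$. In particular, $T(\ell w)=LT(w)$ and $T(\ell^m)=L^m1$.
\item[(ii)] For $1\leq i\leq m$, the paths from $\ell^m$ of depth $i$ have total weight $N_{m-i}$.
\end{itemize}
\end{lem}

\pf
The case $j=0$ of (i) is the first property above. A path with $j+1$ moves at the first position splits uniquely into three parts. The first is a path with $j$ such moves, ending at some word $\ell'v$. The second is a move of weight $\delta$ to $\ell''w_{|v|}$. The third is a path from the suffix $w_{|v|}$. The last two parts replace $z\cdot z^{|v|}$ by $z\,\delta X_{|v|}$, and (i) follows by induction.

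The nonempty paths from $\ell^m$ of depth $i$ are the paths from the suffix $\ell\,\ell^{m-i}$ that use its first position. The empty path is added when $i=m$. So (ii) follows from (i). \qed

\medskip
We now sort the paths from $w_k$ by their ends. The \emph{index} of an end $v$ is defined to be
\[
\begin{cases}
\text{the position of the leftmost $b$ in $v$}, & \text{for rule (\ref{rule1})},\\
g(v), & \text{for rule (\ref{rule2})}.
\end{cases}
\]
It is a positive integer, since $v$ ends with $b$ in the first case and with another letter in the second. Let $Y_{k,i}$ be the total weight of the paths from $w_k$ whose end has index $i$. We shall show that, for both rules and all $k\geq0$ and $i\geq1$,
\begin{align}
X_0&=z+\alpha\,LX_0,\label{e1}\\[3pt]
Y_{0,1}&=1,\qquad Y_{0,i+1}=\alpha\sum_{j\geq 0}K_j\,Y_{j,i},\label{e2}\\
X_{k+1}&=zX_k+z\sum_{m\geq 1}Y_{k+1,m}\,\alpha\,L^m1,\label{e3}\\
Y_{k+1,i}&=Y_{k,i}+\sum_{d\geq 0}Y_{k+1,i+d}\,\alpha\,N_d.\label{e4}
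\end{align}
Each sum is finite in any given degree in $\alpha,\delta$, because a word has only finitely many paths with a given number of moves.

\begin{lem}\label{lem:first}
Relations (\ref{e1}) and (\ref{e2}) hold for both rules.
\end{lem}

\pf
A nonempty path from $w_0$ begins with a move of weight $\alpha$ to $\ell w_0$, where $\ell=a$ or $\ell=f$. This gives (\ref{e1}).

All later words have the form $\ell v$, with the same $\ell$ and with $v$ nonempty. The index of $\ell v$ exceeds that of $v$ by one. So only the empty path contributes to $Y_{0,1}$. Cut a path from $\ell w_0$ just after its last move at the first position, or at its start if there is no such move. The word at the cut is $\ell w_j$ for some $j$. For $j=0$, the part before the cut is empty. For $j\geq1$, it is an arbitrary path with end of length $j+1$, followed by a move of weight $\delta$. Thus these parts have total weight $K_j$. The part after the cut is an arbitrary path from $w_j$. This gives (\ref{e2}). \qed

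\begin{thm}\label{thm:sys2}
Relations (\ref{e3}) and (\ref{e4}) hold for rule (\ref{rule2}).
\end{thm}

\pf
Every word on a path from $w_{k+1}=bw_k$ begins with $b$, and $g(bv)=g(v)$. The paths that never use the first position contribute $zX_k$ to $X_{k+1}$ and $Y_{k,i}$ to $Y_{k+1,i}$.

Cut any other path at its last move at the first position. Before this move we have an arbitrary path from $w_{k+1}$, whose end has some index $m$. The move has weight $\alpha$ and leads to $br^m$. After it we have an arbitrary path from the suffix $r^m$. Since $T(r^m)=L^m1$, we obtain (\ref{e3}).

A nonempty path from $r^m$ of depth $i$ ends at a word beginning with $r^{i-1}s$, and the empty path ends at $r^m$. In both cases the value of $g$ at the end equals the depth. Lemma \ref{lem:common}(ii), with $m=i+d$, now gives (\ref{e4}). \qed

\medskip
For rule (\ref{rule1}), we call a move \emph{principal} if it is made at the leftmost $b$ of the current word. A principal move sends every word of index $m$ to $a^mb$.

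\begin{lem}\label{lem:delete}
Let $m\geq 1$. Deleting the leftmost $b$ from each word is a weight-preserving bijection from the paths from $a^mb$ without principal moves to all paths from $a^m$. If the image of a path has depth $i$, then the end of that path has index $i+1$.
\end{lem}

\pf
We use induction on the number of moves. Suppose that the two paths have reached $a^ibv$ and $a^iv$, and that the second has depth $i$. This is true at the start, with $i=m$ and $v$ empty. The nonprincipal moves from the first word correspond to the moves from the second, with the same weights. A move inside $v$ acts on $v$ in the same way in both words, and leaves the depth unchanged. A move at a position $h\leq i$ gives
\[a^hb^{\,i-h+|v|+2}\quad\text{and}\quad a^hb^{\,i-h+|v|+1},\]
and the depth becomes $h$. So the hypothesis is preserved. \qed

\begin{thm}\label{thm:sys1}
Relations (\ref{e3}) and (\ref{e4}) hold for rule (\ref{rule1}).
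\end{thm}

\pf
The paths from $w_{k+1}$ without principal moves are those that never use the first position, and they contribute $zX_k$ to $X_{k+1}$. Cut any other path at its last principal move. Before this move we have an arbitrary path from $w_{k+1}$, whose end has some index $m$. By Lemma \ref{lem:delete}, the parts after the move contribute $zT(a^m)=zL^m1$. This proves (\ref{e3}).

To prove (\ref{e4}), we compute $Y_{k,i}$ in terms of
\[\rho=\overline{T}(b)\quad\text{and}\quad\theta=Y_{0,2}.\]
Cut a path from $bw$ just before its first move at the first position, or at its end if there is no such move. The first part is a path from $w$. A move at an initial $b$ leads to $ab$ whatever the other letters are, so the second part may be identified with an arbitrary path from $b$. Hence $\overline{T}(bw)=\overline{T}(w)\rho$, and so $\overline{T}(b^k)=\rho^k$. The whole path and its second part have ends of the same index, this index being $1$ when the second part is empty. Taking $w=b^k$, we get $Y_{k,i}=\rho^kY_{0,i}$. Then (\ref{e2}) becomes
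\[Y_{0,i+1}=\Big(\alpha\sum_{j\geq0}K_j\rho^j\Big)Y_{0,i}.\]
The case $i=1$ shows that the factor in parentheses is $\theta$. Since $\rho=\sum_{i\geq1}Y_{0,i}$, we conclude that
\begin{equation}\label{geom}
Y_{k,i}=\rho^k\theta^{\,i-1}\quad\text{and}\quad \rho=1+\rho\,\theta.
\end{equation}

Next we count the paths in $\theta$ in a second way. Such a path is nonempty, so it has a last principal move. Suppose that this move is made from a word of index $d+1$. By Lemma \ref{lem:delete}, the end of the path has index $2$ if and only if the remaining moves correspond to a path from $a^{d+1}$ of depth $1$. By Lemma \ref{lem:common}(ii) and (\ref{geom}),
\begin{equation}\label{theta}
\theta=\sum_{d\geq 0}Y_{0,d+1}\,\alpha\,N_d=\sum_{d\geq0}\theta^{\,d}\alpha\,N_d .
\end{equation}
By (\ref{geom}) and (\ref{theta}), the right-hand side of (\ref{e4}) equals
\[
\rho^k\theta^{\,i-1}+\rho^{k+1}\theta^{\,i-1}\sum_{d\geq0}\theta^{\,d}\alpha\,N_d
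=\rho^k(1+\rho\,\theta)\,\theta^{\,i-1}=\rho^{k+1}\theta^{\,i-1},
\]
which is $Y_{k+1,i}$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:main}.}
We first show that the series $X_k$ and $Y_{k,i}$ are the same for the two rules. Let $m\geq0$, and assume that all of them agree in degrees less than $m$ in $\alpha,\delta$. Then the same is true of $LX_0$ and of all $L^j1$, $N_d$ and $K_j$. Apart from $z$, $1$, $zX_k$ and $Y_{k,i}$, every term on the right-hand sides of (\ref{e1})--(\ref{e4}) contains an explicit factor $\alpha$. All these terms therefore agree in degree $m$. By (\ref{e1}) and (\ref{e2}), so do $X_0$ and all $Y_{0,i}$. By (\ref{e3}), (\ref{e4}) and induction on $k$, so do all $X_k$ and $Y_{k,i}$. The assertion follows by induction on $m$.

By Theorems \ref{thm:tree1} and \ref{thm:tree2}, the permutations $\pi\in S_n(\Pi)$ correspond to the paths with $n-1$ moves from $aw_0$ or $fw_0$, respectively. By (A1) and (B2), the $i$-th move has weight $\delta$ if and only if $i\in\Des(\pi)$. The site $1$ is always active, since none of the patterns ends with its smallest entry. The first letter of a label is always $a$ or $f$, so it corresponds to this site. Hence the $i$-th move is at the first position if and only if $i+1\in\Lmin(\pi)$.

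Give the moves at the first position a third noncommuting variable $\lambda$ as their weight, in place of $\delta$. The weight of a path then records exactly $n$, $\Des(\pi)$ and $\Lmin(\pi)$. By the proof of Lemma \ref{lem:common}(i), the sum of these weights is the value at $z=1$ of
\[
\sum_{j\geq0}\widetilde{M}^jX_0,\qquad\text{where}\quad
\widetilde{M}\Big(\sum_{k}F_kz^k\Big)=\sum_kF_k\,\lambda\,X_k .
\]
This expression involves only the series $X_k$, so it is the same for both classes. \qed

\section{Generating functions for $A_n(2413)$ and $A_n(3142)$}\label{sec:alt}

Theorem \ref{thm:main} implies that $|A_n(2143,415263)|=|A_n(3142)|$. In this section, we determine these numbers by restricting the tree (\ref{rule1}) to paths with alternating weights.

\begin{thm}\label{thm:alt}
Let $\xi=t+8t^2+\cdots$ be the power series defined by $\xi(1-\xi)^2=t(1+3\xi)^2$, and let
\[
q=\frac{1+3\xi}{1-\xi}\sqrt{\frac{1-3\xi}{1+\xi}}.
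\]
Then
\begin{gather}
\sum_{n\geq0}|A_{2n+1}(2413)|\,t^n=\sum_{n\geq0}|A_{2n+1}(3142)|\,t^n=q,\label{odd}\\
\sum_{n\geq1}|A_{2n}(2413)|\,t^n=tq^2,\qquad
\sum_{n\geq1}|A_{2n}(3142)|\,t^n=\frac{q-1}{q+1}.\label{even}
\end{gather}
\end{thm}

\pf
We work with rule (\ref{rule1}), and write $P=T(ab)=\sum_{k\geq2}P_kz^k$. Cutting a path at its first move at the first position gives $T(bw)=zT(w)+\overline{T}(w)\,\alpha P$. Consequently,
\[X_{k-1}=z^k+\sum_{j=0}^{k-1}z^{k-1-j}\rho^j\alpha P,\qquad \rho=1+\alpha\,P|_{z=1}.\]
Since $P=LX_0$, we have $P/z=X_0+M(P/z)$, that is,
\begin{equation}\label{P}
\frac{P}{z}=z+\alpha P+P\delta+\sum_{k\geq2}\sum_{j=0}^{k-1}z^{k-1-j}P_k\,\delta\,\rho^j\alpha\,P .
\end{equation}

Let $Q(z)$, $E(z)$ and $R(z)$ be the series in $t$ whose coefficients of $t^n$ are the coefficients in $P$ of $(\delta\alpha)^n$, $(\delta\alpha)^n\delta$ and $(\alpha\delta)^n\alpha$, respectively. Complementation exchanges $3142$ with $2413$, and ascents with descents. Reversal also exchanges the two patterns, and it preserves alternating permutations of odd length. So the sums in (\ref{odd}) equal $Q(1)$, and those in (\ref{even}) equal $tE(1)$ and $tR(1)$. For the rest of the proof, $q$ denotes $Q(1)$.

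Consider an alternating monomial arising from the last sum in (\ref{P}). A nonempty monomial taken from one of the factors $\rho$ begins with $\alpha$ and is followed by $\alpha$, so it is a power of $\alpha\delta$. Each factor $\rho$ thus contributes $\kappa=1+tE(1)$. With $\Delta F=(F(z)-F(\kappa))/(z-\kappa)$, we obtain
\begin{equation}\label{QER}
Q=z^2+tzQ\,\Delta Q,\qquad E=zQ+tzE\,\Delta Q,\qquad R=zQ+tzQ\,\Delta R .
\end{equation}
The first two equations give $E=Q^2/z$. Hence $tE(1)=tq^2$ and $\kappa=1+tq^2$. Setting $z=1$ in the first equation, we find that $Q(\kappa)=q^2$.

We determine $q$ by the quadratic method \cite{Brown}. As $tQ(\kappa)=\kappa-1$, the first equation in (\ref{QER}) can be written as
\[
\big(2tzQ-\kappa(z-1)\big)^2=\kappa^2(z-1)^2-4tz^3(z-\kappa).
\]
There is a unique power series $Z=1+2t+\cdots$ with $\kappa(Z-1)=2tZQ(Z)$. It is a double root of the right-hand side, so
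\[
\kappa^2(Z-1)^2=4tZ^3(Z-\kappa),\qquad \kappa^2(Z-1)=2tZ^2(4Z-3\kappa).
\]
Eliminating $t$ gives $\kappa=2Z(2-Z)/(3-Z)$. With $\xi=(Z-1)/(3-Z)$, it follows that
\[
Z=\frac{1+3\xi}{1+\xi},\qquad \kappa=\frac{(1+3\xi)(1-\xi)}{1+\xi},\qquad t=\frac{\xi(1-\xi)^2}{(1+3\xi)^2}.
\]
The stated value of $q$ now follows from $q^2=(\kappa-1)/t$.

It remains to find $R(1)$. The first and third equations in (\ref{QER}) read
\begin{align}
(z-\kappa-tzQ)\,Q&=z^2(z-\kappa)-tzQ\cdot Q(\kappa),\label{kerQ}\\
(z-\kappa-tzQ)\,R&=zQ\cdot\big(z-\kappa-tR(\kappa)\big).\label{kerR}
\end{align}
Let $W$ be the unique power series with $W=\kappa+tWQ(W)$. It has constant term $1$, and $W\neq\kappa$. Substituting $z=W$ in (\ref{kerQ}) gives $W^2=Q(\kappa)$, so $W=q$. The same substitution in (\ref{kerR}) gives $tR(\kappa)=q-\kappa$. At $z=1$, relation (\ref{kerR}) now becomes $-tq(q+1)R(1)=q(1-q)$. Hence $tR(1)=(q-1)/(q+1)$. \qed

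\medskip
The coefficients of $q$ begin $1,2,12,106,1138,13734$, and those of $q^2$ begin $1,4,28,260,2844,34564$. Both sequences agree with the tables of Lewis \cite{Lewis}. The numbers $|A_{2n}(3142)|$ begin $1,5,42,444,5337$.

Bloom \cite{Bloom} constructed a bijection from $S_n(1423)$ to $S_n(2413)$ that preserves the descent set. Together with reversal and complementation, it gives
\begin{align*}
|A_n(1423)|&=|A_n(2314)|=|A_n(2413)|,\\
|A_n(3241)|&=|A_n(4132)|=|A_n(3142)|.
\end{align*}
Thus Theorem \ref{thm:alt} enumerates the alternating permutations avoiding any one of these six patterns.

\end{document}
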